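\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newtheorem{condition}{\bf Condition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Hone}{\mathcal{H}^1_{\lambda,c_0}}
\newcommand{\Htwo}{\mathcal{H}^2_{\lambda,0}}
\DeclareMathOperator{\dv}{div}

\begin{document}

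\title{\bf An Elementary Convergence Proof for an Inverse Source Problem for Semilinear Stochastic Hyperbolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\"u and Wang proposed an iterated, weighted Tikhonov scheme for recovering the initial displacement of a semilinear stochastic hyperbolic equation from partial lateral Cauchy data. They derived its global error estimate from a stochastic hyperbolic Carleman estimate. We give a short proof which needs no such estimate. The contraction comes from the penalty term: one comparison of values of the functional bounds the second derivatives of the error, and one integration by parts in space converts this bound into a small factor. It\^o's formula, pseudoconvexity and the Euler--Lagrange equation are not used.
\end{abstract}

\noindent{\bf Keywords}. Semilinear stochastic hyperbolic equations, inverse source problem, Tikhonov regularization, weighted Poincar\'e inequality.

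\section{Introduction}

Fix $T>0$ and a complete probability space $(\Omega,\mathcal F,\mathbb P)$ carrying a real Brownian motion $W$, with augmented natural filtration $\mathbf F$. For a Hilbert space $H$, the symbols $L^2_{\mathbb F}(0,T;H)$ and $L^2_{\mathbb F}(\Omega;H^1(0,T;H))$ stand for the $\mathbf F$-progressive processes in $L^2(\Omega;L^2(0,T;H))$ and $L^2(\Omega;H^1(0,T;H))$, respectively.

The domain $G\subset\R^d$ is bounded, with $C^2$ boundary $\Gamma$ and outer unit normal $\nu$. The matrix $b=(b^{jk})\in C^1(\overline G;\R^{d\times d})$ is symmetric and uniformly positive definite. With $Q=(0,T)\times G$ and $\Sigma=(0,T)\times\Gamma$, we study
\begin{equation}\label{eqMain}
\begin{cases}
du_t-\dv(b\nabla u)\,dt=F(u,u_t,\nabla u)\,dt+au\,dW(t)&\text{in }Q,\\
u_t(0)=0&\text{in }G.
\end{cases}
\end{equation}
Here $a$ is a bounded adapted coefficient, and $F$ may also depend on $(t,\omega,x)$.

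\begin{condition}\label{conF}
For fixed $(\eta,\varrho,\zeta)\in\R\times\R\times\R^d$, the process $F(\eta,\varrho,\zeta)$ is adapted, and $F(0,0,0)\in L^2_{\mathbb F}(0,T;L^2(G))$. There is $L\ge0$ such that, for a.e.\ $(t,\omega,x)$ and all arguments,
\[
|F(\eta_1,\varrho_1,\zeta_1)-F(\eta_2,\varrho_2,\zeta_2)|
\le L\big(|\eta_1-\eta_2|+|\varrho_1-\varrho_2|+|\zeta_1-\zeta_2|\big).
\]
\end{condition}

The weight and the observed part of the boundary are determined by a function $\psi$.

\begin{condition}\label{conPsi}
The function $\psi\in C^2(\overline G)$ is positive, and $\nabla\psi\ne0$ on $\overline G$.
\end{condition}

Put
\begin{equation}\label{eqGamma}
V=b\nabla\psi,\qquad \Gamma_0=\{x\in\Gamma\mid V\cdot\nu>0\},\qquad
\Sigma_0=(0,T)\times\Gamma_0,\qquad R_1^2=\max_{\overline G}\psi .
\end{equation}

\begin{problem}\label{prob}
Given $u$ on $\Sigma$ and $\partial_\nu u$ on $\Sigma_0$, find $u(0)$.
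\end{problem}

Iterative reconstruction by minimizing Carleman-weighted quadratic functionals goes back to Baudouin, de Buhan and Ervedoza \cite{BBE}. Nguyen and Klibanov \cite{NK} used it to recover the initial state of a deterministic nonlinear wave, with a weighted penalty of the kind considered below; see \cite{DNV} for a variant and \cite{AWYZZ,NN} for recent related schemes. Dou and P.~L\"u \cite{DL} regularized the Cauchy problem for linear stochastic hyperbolic equations. Q.~L\"u and Wang \cite{LW} adapted the scheme of \cite{NK} to Problem~\ref{prob}. Their main result, \cite[Theorem 3.2]{LW}, states that for each fixed regularization parameter $\kappa$ and each large weight parameter $\lambda$, the iterates approach the exact solution geometrically from any starting point, up to a noise term and a regularization term. Theorem~\ref{thmMain} below reproves this result.

\smallskip
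{\bf Comparison with \cite{LW,NK}}.
The scheme, the noise model and the form of the error estimate are taken from these papers. Their proofs test the Euler--Lagrange equation with the error, apply a hyperbolic Carleman estimate to the residual, and absorb the terms at $t=T$ into the penalty. In \cite{LW} the Carleman estimate rests in turn on a pointwise weighted It\^o identity. We discard the residual and keep only the penalty. The penalty controls one more spatial derivative than the nonlinearity involves, and the weight trades this derivative for a factor $\lambda^{-2}$. We have not seen this observation in the literature. It has the following effects.
\begin{itemize}
\item The pseudoconvexity assumption \cite[Condition 1.2(i)]{LW} and the parameter restrictions \cite[Condition 1.3]{LW} are no longer needed, and the constants do not depend on $a$.
\item The statement in \cite{LW} fixes $\kappa$ and asserts that a threshold for $\lambda$ exists, without specifying its size. The argument there leads to a threshold of order $\log(1/\kappa)$, whereas ours is of order $1/\kappa$.
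\end{itemize}

{\bf Comparison with \cite{BBE}}.
Our only analytic tool is a weighted Poincar\'e inequality. For functions in $H^1_0(G)$ it is \cite[Lemma 2.4]{BBE}, and we use the same integration by parts. We integrate along $b\nabla\psi$ instead of $\nabla\psi$, so that vanishing on $\Gamma_0$ suffices. This allows us to apply the inequality to the gradient of the error. Comparing a Tikhonov minimizer with the exact solution is a standard device; see \cite{EHN}.

\begin{remark}\label{rkNorm}
The error norm in \cite[Theorem 3.2]{LW} admits two readings, and we treat both. The proof given there estimates the error $e$ together with $e_t$ and $\nabla e$. This weighted energy norm is also the one used in \cite{NK}. In this norm we prove the estimate for every iterate, with a constant independent of $\kappa$. The printed definition of the norm in \cite{LW} contains $\nabla e_t$ as well. In that norm we prove the estimate for every iterate after the first, with a constant chosen after $\kappa$ is fixed. For the first iterate the estimate in the printed norm is false; see Example~\ref{exFirst}.
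\end{remark}

Section~\ref{secPoincare} contains the Poincar\'e inequality. Section~\ref{secConv} describes the scheme and proves the theorem. Section~\ref{secExample} gives the example just mentioned, which plays no part in the proof.

\section{A weighted Poincar\'e inequality}\label{secPoincare}

For $\lambda>0$ and $c_0\ge0$, let
\[
\theta(t,x)=e^{\lambda(\psi(x)-c_0t^2)}.
\]
We use only that $\theta$ is nonincreasing in $t$ and that $0<\theta\le e^{\lambda\psi}$. On the space
\[
\cH^2=L^2_{\mathbb F}(0,T;H^2(G))\cap L^2_{\mathbb F}(\Omega;H^1(0,T;H^1(G)))
\]
we consider the energy norm, the printed error norm of \cite{LW}, and the penalty norm:
\begin{align*}
\|\varphi\|_\lambda^2&=\E\int_Q\theta^2\big(\varphi^2+\varphi_t^2+|\nabla\varphi|^2\big)\,dx\,dt,\\
|\varphi|_{\Hone}^2&=\|\varphi\|_\lambda^2+\E\int_Q\theta^2|\nabla\varphi_t|^2\,dx\,dt,\\
|\varphi|_{\Htwo}^2&=\E\int_Qe^{2\lambda\psi}\big(\varphi^2+\varphi_t^2+|\nabla\varphi|^2+|\nabla\varphi_t|^2+|\nabla^2\varphi|^2\big)\,dx\,dt.
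\end{align*}
Thus $\|\varphi\|_\lambda\le|\varphi|_{\Hone}\le|\varphi|_{\Htwo}$. The norm of $\cH^2$ is the last one with $\lambda=0$. Other conventions for the norm of an intersection count some terms more than once, which affects only the constants below.

By Condition~\ref{conPsi} and the positivity of $b$, the number $m=\min_{\overline G}V\cdot\nabla\psi$ is positive. Set
\[
\lambda_0=|\dv V|_{L^\infty(G)}/m,\qquad K=4|V|_{L^\infty(G)}^2/m^2 .
\]

\begin{theorem}\label{thmPoincare}
Let $\lambda\ge\lambda_0$. If $z\in\cH^2$ satisfies $z=0$ on $\Sigma$ and $\partial_\nu z=0$ on $\Sigma_0$, then
\begin{equation}\label{eqPoincare}
\lambda^2\|z\|_\lambda^2\le K|z|_{\Htwo}^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $v\in H^1(G)$ vanish on $\Gamma_0$. Since $V\cdot\nu\le0$ on $\Gamma\setminus\Gamma_0$, the divergence theorem applied to $e^{2\lambda\psi}v^2V$ gives
\[
\int_Ge^{2\lambda\psi}\big[(2\lambda V\cdot\nabla\psi+\dv V)v^2+2v\,V\cdot\nabla v\big]dx
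=\int_\Gamma e^{2\lambda\psi}v^2\,V\cdot\nu\,d\Gamma\le0 .
\]
The coefficient of $v^2$ in the bracket is at least $\lambda m$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eqScalar}
\lambda^2\int_Ge^{2\lambda\psi}v^2\,dx\le K\int_Ge^{2\lambda\psi}|\nabla v|^2\,dx .
\end{equation}

For a.e.\ $(t,\omega)$, the functions $z,z_t,z_{x_1},\dots,z_{x_d}$ belong to $H^1(G)$ and vanish on $\Gamma_0$. Indeed, $z=0$ on $\Sigma$ implies $z_t=0$ and $\nabla z=(\partial_\nu z)\nu$ on $\Sigma$. Apply \eqref{eqScalar} to each of these functions, add the results, and integrate in $(t,\omega)$. Since $\theta\le e^{\lambda\psi}$, this proves \eqref{eqPoincare}.
\end{proof}

\section{Convergence of the iterative scheme}\label{secConv}

We first recall the scheme of \cite{LW}. Write $\bI h(t)=\int_0^th(s)\,ds$ and $\cF(\varphi)=F(\varphi,\varphi_t,\nabla\varphi)$, and let
\[
(\cP\varphi)(t)=\varphi_t(t)-\int_0^t\dv(b\nabla\varphi)\,ds-\int_0^ta\varphi\,dW(s).
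\]
By the It\^o isometry, $\cP$ is bounded from $\cH^2$ to $L^2_{\mathbb F}(0,T;L^2(G))$. Residuals are measured in $\cY=L^2_{\mathbb F}(\Omega;H^1(0,T;L^2(G)))$, with the weighted norm
\[
|y|_{\cY_\lambda}^2=\E\int_Q\theta^2(y^2+y_t^2)\,dx\,dt .
\]
If $\cP\varphi\in\cY$, then $\varphi_t$ has an $L^2(G)$-continuous version, and $\varphi_t(0)=(\cP\varphi)(0)$.

Let $u^*\in\cH^2$ be the exact solution of \eqref{eqMain}, so that $\cP u^*=\bI\cF(u^*)$. The measured data $f,g$ have noise level $\delta\ge0$ in the following sense: there is $\cE\in\cH^2$ with $\cP\cE\in\cY$ such that
\begin{equation}\label{eqNoise}
|\cP\cE|_{\cY}+|\cE|_{\cH^2}\le\delta,\qquad \cE_t(0)=0,\qquad
f=(u^*+\cE)|_\Sigma,\qquad g=\partial_\nu(u^*+\cE)|_{\Sigma_0}.
\end{equation}
In particular, $u^*+\cE$ belongs to the admissible set
\[
\cU=\big\{\varphi\in\cH^2\ \big|\ \cP\varphi\in\cY,\ \ \varphi_t(0)=0,\ \ \varphi|_\Sigma=f,\ \ \partial_\nu\varphi|_{\Sigma_0}=g\big\}.
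\]
Fix $\kappa>0$ and any $u_0\in\cU$. For $n\ge0$, the iterate $u_{n+1}$ minimizes over $\cU$ the functional
\begin{equation}\label{eqJ}
J_n(\varphi)=|\cP\varphi-\bI\cF(u_n)|_{\cY_\lambda}^2+\kappa|\varphi|_{\Htwo}^2 .
\end{equation}

\begin{proposition}
For every $u_n\in\cU$, the functional $J_n$ has exactly one minimizer in $\cU$.
\end{proposition}

\begin{proof}
The set $\{(\cP\varphi,\sqrt\kappa\,\varphi)\mid\varphi\in\cU\}$ is a nonempty affine subspace of $\cY\times\cH^2$. It is closed, because $\cP:\cH^2\to L^2_{\mathbb F}(0,T;L^2(G))$, the two boundary traces on $\cH^2$, and the map $y\mapsto y(0)$ on $\cY$ are continuous. By Condition~\ref{conF}, $\bI\cF(u_n)\in\cY$. In the weighted Hilbert norm, which is equivalent to the unweighted one, $J_n(\varphi)$ is the squared distance from $(\cP\varphi,\sqrt\kappa\,\varphi)$ to $(\bI\cF(u_n),0)$. The projection theorem completes the proof.
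\end{proof}

\begin{theorem}\label{thmMain}
Assume Conditions~\ref{conF} and~\ref{conPsi}, and fix $\kappa>0$, $c_0\ge0$ and $\gamma\in(0,1)$. There is a constant $C>0$, depending only on $G$, $T$, $b$, $\psi$ and $L$, with the following property. Put
\[
\kappa_1=\min\{\kappa,1\},\qquad C_\kappa=C/\kappa_1,\qquad \widetilde\lambda_0=\max\{\lambda_0,2C_\kappa\}.
\]
If $\lambda\ge\widetilde\lambda_0$ and $\delta<e^{-\lambda R_1^2/\gamma}$, then for every $u_0\in\cU$ and all $n\ge0$,
\begin{equation}\label{eqEnergy}
\|u_{n+1}-u^*\|_\lambda^2\le\Big(\frac C\lambda\Big)^{n+1}\|u_0-u^*\|_\lambda^2
+C\big(\delta^{2-2\gamma}+\kappa|u^*|_{\Htwo}^2\big).
\end{equation}
Moreover, for all $n\ge1$,
\begin{equation}\label{eqPrinted}
|u_{n+1}-u^*|_{\Hone}^2\le\Big(\frac{C_\kappa}\lambda\Big)^{n+1}|u_0-u^*|_{\Hone}^2
+C_\kappa\big(\delta^{2-2\gamma}+\kappa|u^*|_{\Htwo}^2\big).
\end{equation}
\end{theorem}

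\begin{proof}
Set $M=3L^2(1+T^2)$, $A=8M+16$ and $C=(2K+14)A$. Write
\[
e_n=u_n-u^*,\qquad w=u^*+\cE,\qquad z=u_{n+1}-w,\qquad D=\delta^{2-2\gamma}+\kappa|u^*|_{\Htwo}^2 .
\]
Since $e^{2\lambda R_1^2}\delta^2\le\delta^{2-2\gamma}$, the noise bound \eqref{eqNoise} gives
\begin{equation}\label{eqNoiseW}
|\cP\cE|_{\cY_\lambda}^2\le\delta^{2-2\gamma},\qquad |\cE|_{\Htwo}^2\le\delta^{2-2\gamma}.
\end{equation}
Let $h=\cF(u_n)-\cF(u^*)$. As $\theta$ is nonincreasing in $t$, we have $\theta|\bI h|\le\bI(\theta|h|)$. The Cauchy--Schwarz inequality and Condition~\ref{conF} then yield
\begin{equation}\label{eqLip}
|\bI h|_{\cY_\lambda}^2\le(1+T^2)\,\E\int_Q\theta^2h^2\,dx\,dt\le M\|e_n\|_\lambda^2 .
\end{equation}

We compare $u_{n+1}$ with $w\in\cU$. Since $J_n(u_{n+1})\le J_n(w)$ and $\cP w-\bI\cF(u_n)=\cP\cE-\bI h$,
\[
\kappa|z|_{\Htwo}^2\le2J_n(u_{n+1})+2J_n(w)\le4J_n(w)
=4|\cP\cE-\bI h|_{\cY_\lambda}^2+4\kappa|u^*+\cE|_{\Htwo}^2 .
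\]
Multiply by $\kappa_1/\kappa\le1$ and use \eqref{eqNoiseW} and \eqref{eqLip} to get
\begin{equation}\label{eqPenalty}
\kappa_1|z|_{\Htwo}^2\le8M\|e_n\|_\lambda^2+16D\le A\big(\|e_n\|_\lambda^2+D\big).
\end{equation}

The functions $u_{n+1}$ and $w$ have the same lateral Cauchy data, so Theorem~\ref{thmPoincare} applies to $z$. Since $e_{n+1}=z+\cE$, we obtain
\[
\|e_{n+1}\|_\lambda^2\le\frac{2K}{\lambda^2}|z|_{\Htwo}^2+2D
\le q\|e_n\|_\lambda^2+(q+2)D,\qquad\text{where } q=\frac{2KA}{\kappa_1\lambda^2}.
\]
From $\lambda\ge2C/\kappa_1$ we have $q\le C_\kappa/\lambda^2\le C/\lambda\le1/2$. Summing the geometric series gives
\begin{equation}\label{eqIter}
\|e_n\|_\lambda^2\le q^n\|e_0\|_\lambda^2+5D\qquad\text{for all }n\ge0,
\end{equation}
and \eqref{eqEnergy} follows.

Finally, inserting \eqref{eqIter} into \eqref{eqPenalty}, we find
\[
|e_{n+1}|_{\Hone}^2\le2|z|_{\Htwo}^2+2D
\le\frac{2A}{\kappa_1}\big(q^n\|e_0\|_\lambda^2+6D\big)+2D
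\le\frac{C_\kappa^{n+1}}{\lambda^{2n}}|e_0|_{\Hone}^2+C_\kappa D .
\]
This implies \eqref{eqPrinted}, because $\lambda\ge1$ and $2n\ge n+1$ when $n\ge1$.
\end{proof}

\begin{remark}
The last display also holds for $n=0$. It then gives \eqref{eqPrinted} with $C_\kappa$ in place of $C_\kappa/\lambda$.
\end{remark}

\section{An example concerning the first iterate}\label{secExample}

We show that \eqref{eqPrinted} can fail for $n=0$, whatever the constant, even under all the hypotheses of \cite{LW}.

\begin{example}\label{exFirst}
Take $G=(0,1)$, $T=1$, $b=1$, $a=0$, $\psi=4(1+x)^2$ and $c_0=1$. In this setting the additional hypotheses of \cite{LW} read
\[
2\psi''\ge\mu_0,\qquad \tfrac14(\psi')^2\ge R_1^2,\qquad c_1<R_1/\sqrt2,\qquad \mu_0>4c_1+c_0,
\]
and they hold with $\mu_0=R_1^2=16$ and $c_1=1$. Let $u^*=\cE=0$, so that $\delta$ may be arbitrarily small, and fix any $\kappa>0$. We construct one nonlinearity $F$ and, for each $\lambda=4^k$ with $k\ge1$, a starting point $u_0$, such that for large $k$
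\begin{equation}\label{eqRatio}
|u_1|_{\Hone}^2\gtrsim\lambda^{-1/2}|u_0|_{\Hone}^2>0 .
\end{equation}
Implied constants are independent of $\lambda$.

Divide $\theta^2$ and $e^{2\lambda\psi}$ by $e^{8\lambda}$; this changes neither the iterates nor \eqref{eqRatio}. Both weights are then bounded on the strip $0<x<4/\lambda$, and bounded below on the part of it where $t<1/\lambda$. Write $\Box=\partial_t^2-\partial_x^2$ and $\phi^\lambda(t,x)=\phi(\lambda t,\lambda x)$. Choose a nonzero $\sigma\in C_c^\infty((0,1)\times(1,2))$ and put $H=\sigma_{tx}$. Taking Fourier transforms shows that $\Box H\not\equiv0$.

The functions $h_\lambda=\theta^{-2}H^\lambda$, $\lambda=4^k$, are uniformly bounded and are supported in the disjoint strips $1/\lambda<x<2/\lambda$. Hence $F=\big(\sum_{k\ge1}h_{4^k}\big)u_x$ satisfies Condition~\ref{conF}. Choose $\chi\in C_c^\infty((1/2,4))$ with $\chi'=1$ on $[1,2]$, and let $u_0(t,x)=\lambda^{-1}\chi(\lambda x)$. Then $u_0\in\cU$, $\cF(u_0)=h_\lambda$, and
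\begin{equation}\label{eqU0}
|u_0|_{\Hone}^2\lesssim\lambda^{-1}\int_0^1e^{-2\lambda t^2}dt\lesssim\lambda^{-3/2}.
\end{equation}

Here $\cU$ is a linear space. Equip it with the Hilbert norm $|\rho|_*^2=|\cP\rho|_{\cY_\lambda}^2+\kappa|\rho|_{\Htwo}^2$. Since $|\bI h_\lambda|\lesssim\lambda^{-1}$ on its strip, $\int_Q\theta^2|\bI h_\lambda|^2\,dx\,dt\lesssim\lambda^{-3}$. Also $(\cP\rho)_t=\Box\rho$. The minimizer $u_1$ therefore satisfies, for all $\rho\in\cU$,
\begin{equation}\label{eqEL}
\langle u_1,\rho\rangle_*=\langle\bI h_\lambda,\cP\rho\rangle_{\cY_\lambda}
=\E\int_QH^\lambda\,\Box\rho\,dx\,dt+O(\lambda^{-3/2})|\rho|_* .
\end{equation}
For $\rho=\lambda^{-2}(\Box H)^\lambda$ we have $|\rho|_*\lesssim\lambda^{-1}$, and the integral in \eqref{eqEL} equals $\lambda^{-2}\int_{\R^2}|\Box H|^2$. Thus $|u_1|_*\gtrsim\lambda^{-1}$ for large $\lambda$. Now take $\rho=u_1$ in \eqref{eqEL}. The error term can be absorbed on the left, and integration by parts gives
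\[
\lambda^{-2}\lesssim\tfrac12|u_1|_*^2\le\E\int_QH^\lambda\,\Box u_1\,dx\,dt
=\E\int_Q(\Box\sigma)^\lambda(u_1)_{tx}\,dx\,dt\lesssim\lambda^{-1}|u_1|_{\Hone}.
\]
So $|u_1|_{\Hone}^2\gtrsim\lambda^{-2}$. Together with \eqref{eqU0}, this proves \eqref{eqRatio}.
\end{example}

\section{Concluding remarks}

The error estimate of \cite{LW} follows from two inequalities: $J_n(u_{n+1})\le J_n(u^*+\cE)$ and \eqref{eqScalar}. The operator $\cP$ enters only through its linearity and boundedness, so neither its hyperbolic nor its stochastic structure matters.

Such a proof is possible because the theorem fixes $\kappa$ before $\lambda$, and it does not by itself assert uniqueness for Problem~\ref{prob}. In fact, no proof can make the threshold for $\lambda$ in \eqref{eqEnergy} independent of $\kappa$. To see this, take $G$, $b$, $a$ and $\psi$ as in Example~\ref{exFirst}, with $T=1/4$ and $F=0$. A nonzero smooth wave with initial displacement supported in $(1/3,2/3)$ has zero lateral Cauchy data, so all iterates $u_n$ with $n\ge1$ vanish. For fixed $\lambda>C$, this contradicts \eqref{eqEnergy} as $n\to\infty$ and $\kappa,\delta\to0$. Our argument says nothing about the regime in which $\kappa$ is exponentially small in $\lambda$. For that regime, and for uniqueness when $T$ is large, hyperbolic Carleman estimates such as the one in \cite{LW} remain the natural tool.

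\end{document}
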